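\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Lipo}{\mathrm{Lip}_0}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\hbt}{\widehat{\boxtimes}}

\begin{document}

\title{Preduals of ideals of Lipschitz maps}
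\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spaces of Lipschitz maps, of Lipschitz $p$-summing maps and of maps factoring through a subset of $L_p$, from a metric space $X$ to a dual Banach space $E^*$, are known to be duals of Lipschitz tensor products $X\hbt_\alpha E$. We prove a converse. If $X$ is complete and has no cut points, and $V$ is any Banach space, then every isometric predual of one of these spaces of $V$-valued maps is $X\hbt_\alpha E$ for exactly one predual $E$ of $V$. The only exception is the ideal of Lipschitz $1$-summing maps, for which the statement is false. We also obtain a structure theorem for arbitrary $X$. It implies that $X\hbt_\alpha E$ is a strongly unique predual whenever $L_1(E)$ is one, for instance when $E$ has the Radon--Nikod\'ym property. For the Lipschitz norm we determine exactly the metric spaces for which strong uniqueness passes from $E$ to $X\hbt_\pi E$. We also show that $\Lipo(X,V)$ can be a dual space without $V$ being one if and only if $X$ is an $\R$-tree.
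\end{abstract}

\maketitle

\section*{Introduction}

Many spaces of Lipschitz maps with values in a dual Banach space are themselves dual spaces. For the space of all Lipschitz maps this goes back to J. A. Johnson \cite{J}. For the Lipschitz $p$-summing maps of J. D. Farmer and W. B. Johnson \cite{FJ} it is due to J. A. Ch\'avez-Dom\'inguez \cite{CD}. These results were unified by M. G. Cabrera-Padilla, J. A. Ch\'avez-Dom\'inguez, A. Jim\'enez-Vargas and M. Villegas-Vallecillos \cite{CCJV}. Their main theorem identifies the dual of a Lipschitz tensor product $X\hbt_\alpha E$ with a space $\Lip_\alpha(X,E^*)$ of maps from $X$ to $E^*$. They apply it to three families of ideals: $\Lipo$, the Lipschitz $p$-summing maps $\Pi_p^L$, and the maps $\Gamma_p^{\Lip}$ that factor through a subset of an $L_p$ space.

Thus, for each of these ideals $A$, a predual of a Banach space $V$ produces a predual of $A(X,V)$. Here we ask whether this is the only source of preduals. If $A(X,V)$ is a dual space, must $V$ be a dual space, and must the predual be a Lipschitz tensor product? If $V$ has only one predual, is the same true of $A(X,V)$? All preduals in this paper are isometric ones.

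For $A=\Lipo$ and $V=\R$ this is the unique predual problem of N. Weaver. After partial results in \cite{W,AV}, it was recently solved by R. J. Aliaga, M. C\'uth and F. Vico \cite{ACV}: the Lipschitz-free space $\cF(X)$ is always a strongly unique predual. In the vector-valued setting, M. Cambern and P. Greim \cite{CG} proved strong uniqueness for $L_1(E)$ with $E$ reflexive, which corresponds to $X=[0,1]$. E. Gardella and H. Thiel \cite{GT} related the preduals of $V$ to those preduals of a space of $V$-valued linear operators which respect a module structure. We answer the questions above for an arbitrary range $V$, and we impose no compatibility condition on the predual. The theorem of \cite{ACV} is a special case of our results and is not used in the proofs.

We do use several ideas from earlier work. Testing whether a function is constant on a ball against a truncated distance function is due to Weaver \cite{W}, and was extended to all metric spaces in \cite{ACV}. From \cite{ACV} we take the passage to a length space by attaching segments at the pairs that fail property (Z), which rests on \cite{GPR,AMC}. A reduction to $L_\infty$ along cut sets also appears in \cite{ACV}. Two further difficulties arise in our setting. The norms of $\Pi_p^L$ and $\Gamma_p^{\Lip}$ are not determined locally, and different pairs of points may a priori select different preduals of $V$.

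The paper is organized as follows. Section \ref{s1} fixes the notation. In Section \ref{s2} we study the points that metrically separate two given points of $X$. Together with the two given points they form an isometric copy of a compact subset of $\R$, and we say that $X$ has \emph{null cut sets} if all these subsets have measure zero. Section \ref{s3} contains the norm estimates that produce subspaces which are weak* closed for every predual. In Section \ref{s4} we deduce that every pair of points which cannot be separated selects a predual of $V$.

Section \ref{s5} contains the main results, valid for $\Lipo$, for $\Pi_p^L$ with $p>1$ and for $\Gamma_p^{\Lip}$ with $p\ge1$. Theorem \ref{structure} describes an arbitrary predual of $A(X,V)$. If $X$ has no cut points, then $E\mapsto X\hbt_\alpha E$ is a bijection between the preduals of $V$ and those of $A(X,V)$ (Corollary \ref{bijection}). If $X$ has null cut sets, then $X\hbt_\alpha E$ is a strongly unique predual exactly when $E$ is one. For arbitrary $X$ it suffices that $L_1(E)$ be one (Theorem \ref{unique}).

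It is natural to expect that the assumptions on $X$ are superfluous. Section \ref{s6} shows that they are not. We construct a strongly unique predual $E$ such that $L_1(E)$ is not strongly unique, and we prove that $\cL(L_1,L_1)$ is a dual space. For the Lipschitz norm, these two examples lead to exact descriptions of the metric spaces for which uniqueness and existence of preduals transfer (Corollaries \ref{exact1} and \ref{exact2}). A last example shows that the structure theorem fails for $\Pi_1^L$.

\section{Notation and preliminaries}\label{s1}

Throughout, $X$ is a complete pointed metric space with at least two points. Completeness costs nothing, since completing $X$ changes none of the spaces of maps below. The letters $V$ and $E$ denote nonzero real Banach spaces; for complex scalars see Remark \ref{complex}. We write $\lambda$ for Lebesgue measure, $L_1=L_1[0,1]$, and $L_1(E)$ for the Bochner space.

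We identify two maps into a Banach space when they differ by a constant. This amounts to requiring that they vanish at the base point. For $a,b\in X$ we write $\Delta F=F(b)-F(a)$ and $d=d(a,b)$. Unless a pair is specified, an inequality between such quantities is meant to hold for all $a,b$.

We call a pair $(A,\alpha)$ \emph{admissible} if, in the notation of \cite{CCJV}, it is one of
$$
(\Lipo,\pi),\qquad (\Pi_p^L,d_{p'})\ \ (1<p<\infty),\qquad (\Gamma_p^{\Lip},w_{p'})\ \ (1\le p<\infty).
$$
The value $p=\infty$ gives $\Lipo$ in both families. From now on $(A,\alpha)$ is admissible.

The three norms have a common description. A \emph{test space} for $A$ is a Banach space $Z$ with a second norm $[\,\cdot\,]\le\|\cdot\|$, of the following kind:
\begin{itemize}
\item for $\Lipo$, any Banach space, with $[z]=\|z\|$;
\item for $\Pi_p^L$, a space $L_\infty(\mu)$ with $\mu$ a probability measure, and $[z]=\|z\|_p$;
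\item for $\Gamma_p^{\Lip}$, a space $L_p(\mu)$, with $[z]=\|z\|_p$.
\end{itemize}
In all cases $\R$ is a test space, and
\begin{equation}\label{norm}
\|F\|_A=\inf\{\Lip(G)\colon G \text{ maps $X$ into a test space and } \|\Delta F\|\le[\Delta G]\}.
\end{equation}
For $\Pi_p^L$ this is the Pietsch domination theorem \cite[Theorem 1]{FJ}. In the other cases it is immediate from the definitions. If $G_1,\dots,G_n$ take values in test spaces, then
\begin{equation}\label{sum}
\|\Delta F\|\le\sum_j[\Delta G_j]\quad\Longrightarrow\quad\|F\|_A\le\sum_j\Lip(G_j).
\end{equation}
This is clear for $\Lipo$. Otherwise we may assume that the numbers $c_j=\Lip(G_j)$ are positive with sum $1$. We then use the map $(G_j/c_j)_j$, on the disjoint union of the measure spaces with the measure $\sum c_j\mu_j$, and Jensen's inequality.

It follows that $\Lip(F)\le\|F\|_A$, and that $\|gv\|_A=\Lip(g)\|v\|$ for a real Lipschitz function $g$ and $v\in V$. Moreover, for any representative of $F$ and any bounded real Lipschitz function $\psi$,
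\begin{equation}\label{leibniz}
\|\psi F\|_A\le\|\psi\|_\infty\|F\|_A+\Lip(\psi)\,M,\qquad M=\sup_{\psi(u)\ne0}\|F(u)\|,
\end{equation}
because $\|\Delta(\psi F)\|\le\|\psi\|_\infty\|\Delta F\|+M|\Delta\psi|$.

A \emph{predual} of a Banach space $\cA$ is a closed subspace $W\subset\cA^*$ such that the evaluation map $\cA\to W^*$ is a surjective isometry. A Banach space $E$ is a \emph{strongly unique predual} if it is the only predual of $E^*$. In that case every surjective linear isometry of $E^*$ is weak* continuous. We use four standard facts. In the first three, $W$ is a predual of $\cA$ and the weak* topology is $\sigma(\cA,W)$.
\begin{itemize}
\item[(P1)] A subset of $W$ that separates the points of $\cA$ spans a dense subspace of $W$. In particular, nested preduals are equal.
\item[(P2)] A subspace of $\cA$ is weak* closed if its unit ball is. A linear functional belongs to $W$ if it is weak* continuous on $B_{\cA}$.
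\item[(P3)] If $q\colon\cA\to V$ is a metric surjection with weak* closed kernel, then $\{e\in V^*\colon e\circ q\in W\}$ is a predual of $V$.
\item[(P4)] Let $\cA$ be a normed space and let $\Lambda\subset\cA^*$ separate its points. If $B_\cA$ is compact for pointwise convergence on $\Lambda$, then $\cA$ is complete and the closed span of $\Lambda$ is a predual of $\cA$ (Dixmier--Ng \cite{Ng}).
\end{itemize}

For $x,y\in X$ and $e\in V^*$, let $\delta_{(x,y)}\boxtimes e$ be the functional $F\mapsto\langle e,F(x)-F(y)\rangle$ on $A(X,V)$. Its norm is $d(x,y)\|e\|$. The duality theorem can be stated as follows.

\begin{theorem}[{\cite[Section 3]{CCJV}}]\label{ccjv}
If $E$ is a predual of $V$, then the closed span of the functionals $\delta_{(x,y)}\boxtimes e$, for $x,y\in X$ and $e\in E$, is a predual of $A(X,V)$. It is canonically isometric to $X\hbt_\alpha E$.
\end{theorem}

We identify $X\hbt_\alpha E$ with this subspace of $A(X,V)^*$. Recall that $X\hbt_\pi E=\cF(X)\widehat\otimes_\pi E$. In particular $[0,1]\hbt_\pi E=L_1(E)$. Also $\Lipo([0,1],V)=\cL(L_1,V)$, where $F$ corresponds to the operator sending $1_{[s,t]}$ to $F(t)-F(s)$.

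Finally, a pair of distinct points $x,y$ \emph{fails property} (Z) if there is $\varepsilon\in(0,1]$ such that
\begin{equation}\label{notZ}
d(x,z)+d(z,y)\ge d(x,y)+\varepsilon\min\{d(x,z),d(z,y)\}\qquad(z\in X).
\end{equation}

\begin{theorem}[\cite{AMC}]\label{amc}
A complete metric space in which no pair fails property \textup{(Z)} is a length space.
\end{theorem}

\section{Cut points}\label{s2}

In this section we split the increment of a Lipschitz map into two parts. One is carried by a subset of the real line, and the other by pairs of points that cannot be separated.

\begin{definition}
A point $z\in X$ \emph{separates} $x$ from $y$ if $X\setminus\{z\}$ is the disjoint union of sets $U\ni x$ and $U'\ni y$ such that
$$
d(u,u')=d(u,z)+d(z,u')\qquad(u\in U,\ u'\in U').
$$
We then call $z$ a \emph{cut point}. Two distinct points are \emph{inseparable} if no point separates them. A \emph{block} is a maximal set of at least two pairwise inseparable points. For $x\ne y$, the set $\Cut(x,y)$ consists of $x$, $y$ and the points that separate them.
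\end{definition}

The sets $U$ and $U'$ are open, so removing a cut point leaves a disconnected space. By Zorn's lemma, every inseparable pair lies in a block.

\begin{lemma}\label{cut}
Let $x\neq y$ and $D=d(x,y)$. The map $d(x,\cdot)$ is an isometry of $\Cut(x,y)$ onto a compact set $K=K_{xy}\subset[0,D]$. Denote its inverse by $t\mapsto z_t$. If $(s,t)$ is a component of $[0,D]\setminus K$, then $z_s$ and $z_t$ are inseparable.
\end{lemma}

\begin{proof}
Every $z\in\Cut(x,y)$ satisfies $d(x,z)+d(z,y)=D$. Let $z$ separate $x$ from $y$, with sets $U,U'$, and let $z'\in\Cut(x,y)$. If $z'\in U'$, then $d(z,z')=d(x,z')-d(x,z)$. If $z'\in U$, then $d(z,z')=d(z',y)-d(z,y)=d(x,z)-d(x,z')$. So $d(x,\cdot)$ is isometric on $\Cut(x,y)$.

A point $z$ lies outside $\Cut(x,y)$ if and only if there is a chain $x=u_0,\dots,u_n=y$ with $d(u_{i-1},u_i)<d(u_{i-1},z)+d(z,u_i)$ for all $i$. Indeed, such a chain avoids $z$ and cannot cross from $U$ to $U'$. Conversely, if there is no such chain and $z\neq x,y$, we may take for $U$ the set of points reachable from $x$. This condition on $z$ is open. Hence $\Cut(x,y)$ is complete and $K$ is compact.

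Suppose that a point $z$ separates $a=z_s\in U$ from $b=z_t\in U'$. If $x\notin U$, then $d(x,z)<d(x,a)$, and therefore
$$
d(x,b)\le d(x,z)+d(z,b)<d(x,a)+d(a,b)=d(x,b),
$$
which is absurd. So $x\in U$, and likewise $y\in U'$. Then $z\in\Cut(x,y)$ and $d(x,z)=t-d(z,b)\in(s,t)$, a contradiction.
\end{proof}

\begin{definition}
The space $X$ has \emph{null cut sets} if $\lambda(K_{xy})=0$ for all $x\ne y$.
\end{definition}

Closed convex sets of dimension at least two in a Banach space have no cut points at all. Countable spaces and purely $1$-unrectifiable spaces have null cut sets.

Fix $x\ne y$ and keep the notation of Lemma \ref{cut}. Given a Lipschitz map $G$ from $X$ to a Banach space $Z$, extend $t\mapsto G(z_t)$ affinely over the components of $[0,D]\setminus K$. The extension defines an operator $T_G\colon L_1[0,D]\to Z$ of norm at most $\Lip(G)$. Let $RG=R_{xy}G$ be the restriction of $T_G$ to $L_1(K)$. Summing over the components $(s,t)$ of $[0,D]\setminus K$, we have
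\begin{equation}\label{split}
G(y)-G(x)=(RG)(1_K)+\sum_{(s,t)}\bigl(G(z_t)-G(z_s)\bigr).
\end{equation}
Define $1$-Lipschitz functions $r\colon X\to[0,D]$ and $h,f\colon X\to[0,\infty)$ by
\begin{gather*}
r(u)=\tfrac12\bigl(d(u,x)-d(u,y)+D\bigr),\qquad h(u)=\tfrac12\bigl(d(u,x)+d(u,y)-D\bigr),\\
f(u)=f_{xy}(u)=\lambda\bigl(K\cap[0,r(u)]\bigr).
\end{gather*}
For $T\in\cL(L_1(K),Z)$ put $(ST)(u)=T1_{K\cap[0,r(u)]}$. Since $r(z_t)=t$, we have
\begin{equation}\label{section}
RST=T,\qquad\|\Delta(ST)\|\le\|T\|\,|\Delta f|.
\end{equation}
In particular, $R\colon A(X,V)\to\cL(L_1(K),V)$ is a metric surjection.

\begin{lemma}\label{remainder}
Let $\theta=d-|\Delta f|$.
\begin{enumerate}
\item If $f(a)<f(b)$, then $\theta(a,b)=h(a)+h(b)+\Delta(r-f)$.
\item For every Lipschitz map $G\colon X\to Z$ we have $\|\Delta(G-SRG)\|\le\Lip(G)\,\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f(a)=f(b)$, then $\Delta(SRG)=0$ and $\theta=d$, so there is nothing to prove. Let $f(a)<f(b)$ and take $\tau\in K\cap(r(a),r(b))$. The point $z_\tau$ separates $x\in U$ from $y\in U'$. By the triangle inequality, $r\le\tau$ on $U$ and $r\ge\tau$ on $U'$. Hence $a\in U$ and $b\in U'$, and
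\begin{align*}
d(a,z_\tau)&=d(a,y)-(D-\tau)=h(a)+\tau-r(a),\\
d(z_\tau,b)&=d(b,x)-\tau=h(b)+r(b)-\tau.
\end{align*}
The sum of these two numbers is $d(a,b)$, which proves (i).

By continuity, both formulas also hold at the infimum $s$ and the supremum $t$ of $K\cap(r(a),r(b))$. Thus $d(a,b)=d(a,z_s)+(t-s)+d(z_t,b)$. Now
$$
\Delta(G-SRG)=\bigl(G(z_s)-G(a)\bigr)+T_G1_{[s,t]\setminus K}+\bigl(G(b)-G(z_t)\bigr),
$$
and $\lambda([s,t]\setminus K)=t-s-\Delta f$. This proves (ii).
\end{proof}

\section{Flat subspaces}\label{s3}

The norm of a Banach space is lower semicontinuous in the weak* topology of any predual. To exploit this, we look for subspaces along which the norm does not grow to first order.

\begin{definition}
Let $f\colon X\to\R$ be $1$-Lipschitz. A subspace $N$ of $A(X,V)$ is \emph{flat at} $f$ if
\begin{equation}\label{flat}
\|fv+tF\|_A\le1+o(t)\qquad(t\downarrow0),
\end{equation}
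uniformly in $F\in B_N$ and in the unit vectors $v\in V$.
\end{definition}

\begin{remark}\label{limit}
Inequality \eqref{flat} passes to every weak* limit $F$ of a net in $B_N$, whatever the predual. If $f(b)-f(a)=d(a,b)$, such a limit satisfies $F(a)=F(b)$. Otherwise, taking $v$ in the direction of $\Delta F$ would give $1+t\|\Delta F\|/d(a,b)\le1+o(t)$.
\end{remark}

The next lemma is the only place where we need to exclude $\Pi_1^L$.

\begin{lemma}\label{criterion}
Let $f\colon X\to\R$ be $1$-Lipschitz, let $\theta=d-|\Delta f|$ and let $C>0$. Suppose that for every $F\in N$ with $\|F\|_A<1$ there are maps $G_1,G_2,G_3$ from $X$ into test spaces such that
$$
\|\Delta G_j\|\le C\theta,\qquad\|\Delta F\|\le[\Delta G_1]+[\Delta G_2]+[\Delta G_3].
$$
Then $N$ is flat at $f$.
\end{lemma}

\begin{proof}
We claim that there is a function $\omega(t)=o(t)$, depending only on $A$, with the following property. If $G$ maps $X$ into a test space $Z$ and $\|\Delta G\|\le\theta$, then some $1$-Lipschitz map $G^+$ into a test space satisfies
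$$
|\Delta f|+t[\Delta G]\le(1+\omega(t))[\Delta G^+]\qquad(0<t\le1).
$$
For $\Lipo$ and $\Gamma_1^{\Lip}$ take $G^+=(f,G)$, with values in $\R\oplus_1Z$, and $\omega=0$. For $\Gamma_p^{\Lip}$ with $p>1$ take the same map with values in $\R\oplus_pZ$. H\"older's inequality gives the claim with $1+\omega(t)=(1+t^{p'})^{1/p'}$.

For $\Pi_p^L$ take $G^+=f+\sigma G$, where $\sigma$ is an independent random sign. This map is $1$-Lipschitz into $L_\infty$. Put $q=\max\{p,2\}$ and $c=\min\{1,\sqrt{p-1}\}$. We have
$$
\bigl(\|u\|_p^q+c^q\|w\|_p^q\bigr)^{1/q}\le\bigl(\tfrac12\|u+w\|_p^p+\tfrac12\|u-w\|_p^p\bigr)^{1/p}\qquad(u,w\in L_p).
$$
This is Clarkson's inequality for $p\ge2$, and the optimal $2$-uniform convexity inequality \cite{BCL} for $1<p\le2$. Hence $(|\Delta f|^q+c^q[\Delta G]^q)^{1/q}\le[\Delta G^+]$, and H\"older's inequality gives the claim with $1+\omega(t)=(1+(t/c)^{q'})^{1/q'}$.

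Apply the claim to the maps $G_j/C$, and call the resulting maps $G_j^+$. For small $t$,
$$
\|\Delta(fv+tF)\|\le\frac13\sum_{j=1}^3\bigl(|\Delta f|+3t[\Delta G_j]\bigr)\le\frac{1+\omega(3Ct)}3\sum_{j=1}^3[\Delta G_j^+].
$$
The lemma follows from \eqref{sum}.
\end{proof}

We apply this criterion three times. In each proof $F$ is an element of the subspace with $\|F\|_A<1$, and $G$ is a $1$-Lipschitz map into a test space with $\|\Delta F\|\le[\Delta G]$, as provided by \eqref{norm}.

\begin{proposition}\label{flatball}
Let $o\in X$ and $\beta>0$. The subspace of maps that are constant on the open ball $B(o,3\beta)$ is flat at $f=\min\{d(o,\cdot),\beta\}$.
\end{proposition}

\begin{proof}
Put $\rho=d(o,\cdot)$ and $\kappa=(\rho-\beta)^+$, and order each pair so that $\rho(a)\le\rho(b)$. If $\rho(a)\ge\beta$, then $\theta=d$. If $\rho(a)<\beta$, then $\kappa(a)=0$ and $\theta\ge\kappa(b)$. So every map $H$ with $\Lip(H)\le4$ and $\|H\|\le4\kappa$ pointwise satisfies $\|\Delta H\|\le4\theta$.

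Normalize $G(o)=0$ and put $G_1=\chi G$, where $\chi=\min\{1,\kappa/\beta\}$. Then $\|G_1\|\le\chi\rho\le2\kappa$. Since $1-\chi$ vanishes where $\rho\ge2\beta$, we have $\Lip((1-\chi)G)\le3$, and so $\Lip(G_1)\le4$. By Lemma \ref{criterion} it now suffices to check that
$$
\|\Delta F\|\le[\Delta G_1]+3|\Delta\kappa|.
$$
If $\rho(a)\ge2\beta$, then $\Delta G_1=\Delta G$. If $\rho(b)<3\beta$, then $\Delta F=0$. In the remaining case,
$$
\|\Delta F\|=\|F(b)-F(o)\|\le\rho(b)\le3(\rho(b)-2\beta)\le3\Delta\kappa.\qedhere
$$
\end{proof}

\begin{proposition}\label{flatpair}
Suppose that $x,y$ fail property \textup{(Z)}. Then $\{F\colon F(x)=F(y)\}$ is flat at a function $f$ with $f(y)-f(x)=d(x,y)$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be as in \eqref{notZ}. Put $D=d(x,y)$, $\rho=d(\cdot,\{x,y\})$ and
$$
\eta(a,b)=\min\{d(a,b),\rho(a)+\rho(b)\}.
$$
We first show that every chain $x=a_0,\dots,a_n=y$, of length $L=\sum d(a_{i-1},a_i)$, satisfies
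\begin{equation}\label{chain}
L-D\ge\frac\varepsilon4\sum_i\eta(a_{i-1},a_i).
\end{equation}
If $\rho(a_i)\ge D/2$ for some $i$, then $L\ge(1+\varepsilon/2)D$. So $L-D\ge\varepsilon L/3$, and \eqref{chain} follows. Otherwise some step $(a,b)$ of the chain has $\rho(a)=d(a,x)$ and $\rho(b)=d(b,y)$. Put $m=\rho(a)+\rho(b)$ and $\ell=L-d(a,b)\ge m$. Applying \eqref{notZ} to $a$ and to $b$ gives $m+d(a,b)\ge D+\varepsilon m/2$. Thus $L-D\ge\ell-m+\varepsilon m/2\ge\varepsilon\ell/2$. The sum in \eqref{chain} is at most $\ell+m\le2\ell$, so \eqref{chain} holds again.

Let $f(u)$ be the infimum of $\sum_i(d-\frac\varepsilon4\eta)(a_{i-1},a_i)$ over all chains from $x$ to $u$. Then $f(x)=0$, $f(y)=D$ and $\theta=d-|\Delta f|\ge\frac\varepsilon4\eta$. Consequently, every Lipschitz map $H$ with $H(x)=H(y)$ satisfies
$$
\|\Delta H\|\le\Lip(H)\,\eta\le\tfrac4\varepsilon\Lip(H)\,\theta.
$$

Put $s=d(\cdot,y)$ and $\chi=(1-3s/D)^+$, and define
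\begin{gather*}
G_1=G+\chi\cdot(G(x)-G(y)),\\
\kappa_1=\min\{s,(D-s)^+\},\qquad\kappa_2=\min\{d(\cdot,x),9(s-D/3)^+\}.
\end{gather*}
These three maps are $9$-Lipschitz, and each takes the same value at $x$ and $y$. It remains to check that
$$
\|\Delta F\|\le[\Delta G_1]+3|\Delta\kappa_1|+2|\Delta\kappa_2|.
$$
Assume $s(a)\le s(b)$. We always have $\|\Delta F\|\le[\Delta G_1]+D|\Delta\chi|$. If $s(a)\ge D/3$, then $\Delta\chi=0$. If $s(b)\le D/2$, then $D|\Delta\chi|\le3|\Delta\kappa_1|$. In the remaining case we have $\kappa_1(a)=d(a,y)$, $\kappa_2(a)=0$ and $\kappa_1(b)\le d(b,x)=\kappa_2(b)$. Since $F(x)=F(y)$,
$$
\|\Delta F\|\le d(a,y)+d(b,x)\le|\Delta\kappa_1|+2|\Delta\kappa_2|.\qedhere
$$
\end{proof}

\begin{proposition}\label{flatcut}
For $x\ne y$, the kernel of $R_{xy}$ in $A(X,V)$ is flat at $f_{xy}$. It is weak* closed for every predual of $A(X,V)$.
\end{proposition}

\begin{proof}
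We use the notation of Lemma \ref{remainder}. Let $(\sigma_\xi)_{\xi\in\R}$ be independent random signs, and put
$$
G_1=G-SRG,\qquad G_2=r-f,\qquad G_3(u)=2h(u)\sigma_{f(u)}.
$$
We regard $G_3$ as a map into $L_p$ if $A=\Gamma_p^{\Lip}$, and into $L_\infty$ otherwise. We have $|\Delta G_2|=|\Delta r|-|\Delta f|\le\theta$. By Lemma \ref{remainder}, also $\|\Delta G_1\|\le\theta$ and $\|\Delta G_3\|\le2\theta$.

If $f(a)=f(b)$, then $\|\Delta F\|\le[\Delta G]=[\Delta G_1]$. If $f(a)<f(b)$, then
$$
[\Delta G_3]\ge\|\Delta G_3\|_1=2\max\{h(a),h(b)\}.
$$
Since $RF=0$, Lemma \ref{remainder} gives $\|\Delta F\|\le\theta\le|\Delta G_2|+[\Delta G_3]$ in this case. So the kernel is flat at $f$.

Let $F$ now be a weak* limit of a net in the unit ball of the kernel. Applying $R$ to \eqref{flat}, we get
$$
\|\lambda(B)v+t(RF)(1_B)\|\le(1+o(t))\lambda(B)
$$
for every Borel set $B\subset K$ and every unit vector $v$. As in Remark \ref{limit}, this forces $(RF)(1_B)=0$. The kernel is therefore weak* closed by (P2).
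\end{proof}

\section{Rigid pairs}\label{s4}

In this section $W$ is a fixed predual of $A(X,V)$, and the weak* topology is the one given by $W$. We do not assume that $V$ is a dual space. Our goal is to show that each inseparable pair determines a predual of $V$.

\begin{definition}
A pair of distinct points $x,y$ is \emph{rigid} if $\{F\colon F(x)=F(y)\}$ is weak* closed.
\end{definition}

\begin{lemma}\label{rigid}
\begin{enumerate}
\item A pair $x,y$ is rigid if and only if $\delta_{(x,y)}\boxtimes E\subset W$ for some predual $E$ of $V$. This predual is unique, and we denote it by $E_{xy}$.
\item If all pairs of distinct points of a set $C$ are rigid, then $E_{xy}$ is the same for all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $F\mapsto(F(x)-F(y))/d(x,y)$ is a metric surjection onto $V$. If the pair is rigid, (P3) shows that $\{e\in V^*\colon\delta_{(x,y)}\boxtimes e\in W\}$ is a predual of $V$. The converse is clear, and uniqueness follows from (P1).

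(ii) Since $E_{xy}=E_{yx}$, it suffices to show that $E_{xy}=E_{xz}$ for distinct $x,y,z\in C$. Choose a real Lipschitz function $g$ with $g(x)=1$ and $g(y)=g(z)=0$. Let $(v_i)$ be a net in $B_V$ converging to $v$ in $\sigma(V,E_{xy})$, and let $F$ be a weak* cluster point of $(gv_i)$. Then $F(y)=F(z)$ and $F(x)-F(y)=v$, so $F(x)-F(z)=v$. This holds for every cluster point, so by compactness $v_i\to v$ in $\sigma(V,E_{xz})$. Now (P2) gives $E_{xz}\subset E_{xy}$, and (P1) gives equality.
\end{proof}

By Proposition \ref{flatpair}, Remark \ref{limit} and (P2), every pair that fails property (Z) is rigid. Following the idea of \cite{ACV}, we use these pairs to enlarge $X$ to a length space.

For every \emph{ordered} pair $(x,y)$ that fails property (Z), attach to $X$ a segment $I_{xy}$ of length $d(x,y)$ with endpoints $x$ and $y$. Thus each segment $I_{xy}$ has a twin $I_{yx}$. Let $Y$ be the resulting space, with the largest metric that extends the metrics of $X$ and of the segments. A map on $Y$ is $1$-Lipschitz as soon as it is so on $X$ and on each segment.

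The space $Y$ is complete. Indeed, a Cauchy sequence has a subsequence lying in $X$, or in one segment, or in the interiors of distinct segments. In the last case its distance to $X$ tends to zero. Moreover, no pair in $Y$ fails property (Z). If a pair fails (Z) in $X$, or has a point outside $X$, then some third point of $Y$ lies metrically between its two points. By Theorem \ref{amc}, $Y$ is a length space.

Let $\cB$ be the space of Lipschitz maps $F\colon Y\to V$ with $F|_X\in A(X,V)$, normed by
$$
\|F\|_\cB=\max\{\|F|_X\|_A,\Lip(F)\}.
$$
Let $\widehat W\subset\cB^*$ be the closed span of the functionals $F\mapsto w(F|_X)$ with $w\in W$, together with the functionals $\delta_{(u,x)}\boxtimes e$ with $u\in I_{xy}$ and $e\in E_{xy}$.

\begin{lemma}\label{extension}
\begin{enumerate}
\item $\widehat W$ is a predual of $\cB$.
\item A pair in $X$ that is rigid for $(\cB,\widehat W)$ is rigid for $(A(X,V),W)$.
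\item Let $O\subset Y$ be open, and let $(F_i)$ be a bounded net in $\cB$ converging weak* to $F$. If each $F_i$ is constant on $O$, then $F$ is locally constant on $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The listed functionals separate the points of $\cB$. Let $(F_i)$ be a universal net in $B_\cB$. Its restrictions to $X$ converge weak* to some $F_0$ with $\|F_0\|_A\le1$. On $I_{xy}$, the maps $F_i-F_i(x)$ converge pointwise in $\sigma(V,E_{xy})$ to a $1$-Lipschitz map. By the definition of $E_{xy}$, its value at $y$ is $F_0(y)-F_0(x)$. So these limits fit together to form an element of $B_\cB$, and (P4) applies.

(ii) Affine extension over the segments is an isometry $A(X,V)\to\cB$. It is weak* continuous, because $\delta_{(x,y)}\boxtimes E_{xy}\subset W$ for every segment $I_{xy}$. Take preimages under this map.

(iii) Let $o\in O$. If $o\notin X$, then $o$ has a neighborhood inside a segment, and the assertion follows from the definition of $\widehat W$. If $o\in X$, choose $\beta>0$ with $B(o,3\beta)\subset O$ and put $f=\min\{d(o,\cdot),\beta\}$ on $Y$. Apply Proposition \ref{flatball} to $A$ on $X$ and to $\Lipo$ on $Y$. This gives $\|fv+tF_i\|_\cB\le1+o(t)$, uniformly in $i$ and in the unit vectors $v$. As in Remark \ref{limit}, $F$ is constant on $B(o,\beta)$.
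\end{proof}

Inequality \eqref{leibniz} and Lemma \ref{rigid} hold for $\cB$ as well, with the same proofs.

\begin{lemma}\label{curve}
Any two distinct points of a simple closed curve in $Y$ form a rigid pair for $(\cB,\widehat W)$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\gamma_2$ be arcs from $x$ to $y$ that meet only at their endpoints. Let $(F_i)$ be a net in $B_\cB$ converging weak* to $F$, with $F_i(x)=F_i(y)$. Choose the representatives that vanish at these two points. By (P2), we have to show that $F(x)=F(y)$.

Fix $0<\varepsilon<d(x,y)/6$. Put $\rho=d(\cdot,\{x,y\})$ and $\psi=\min\{1,(2-\rho/\varepsilon)^+\}$. The compact sets $\gamma_1\cap\{\rho\ge\varepsilon\}$ and $\gamma_2\cap\{\rho\ge\varepsilon\}$ are disjoint. Choose a Lipschitz function $\chi\colon Y\to[0,1]$ with bounded support, equal to $1$ near the first set and to $0$ near the second. Write
$$
F_i=\psi F_i+\chi(1-\psi)F_i+(1-\chi)(1-\psi)F_i=P_i+G_i+H_i.
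$$
Since $\|F_i(u)\|\le\rho(u)$, inequality \eqref{leibniz} shows that $\|P_i\|_\cB\le3$ and that $(G_i)$ is bounded. Hence $(H_i)$ is bounded too. Passing to a subnet we obtain weak* limits $P,G,H$, with $F=P+G+H$ and $\Lip(P)\le3$.

The maps $G_i$ vanish on a fixed neighborhood of $\gamma_2$, and the maps $H_i$ vanish on a fixed neighborhood of $\gamma_1$. By Lemma \ref{extension}(iii), $G(x)=G(y)$ and $H(x)=H(y)$. For the same reason $P$ is locally constant on $\{\rho>2\varepsilon\}$.

Let $x'$ be the last point of $\gamma_1$ at distance $3\varepsilon$ from $x$, and let $y'$ be the first later point at distance $3\varepsilon$ from $y$. The subarc between them lies in $\{\rho\ge3\varepsilon\}$, so $P(x')=P(y')$. Therefore
$$
\|F(x)-F(y)\|=\|P(x)-P(y)\|\le3\bigl(d(x,x')+d(y',y)\bigr)=18\varepsilon.
$$
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{theorem}\label{inseparable}
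Every inseparable pair of points of $X$ is rigid.
\end{theorem}

\begin{proof}
Let $x,y\in X$ be inseparable. Recall that points of a metric space which are joined by a path are joined by an arc contained in it. We first show that for every $z\in Y\setminus\{x,y\}$ some arc from $x$ to $y$ avoids $z$.

Suppose that $z$ is interior to an attached segment. An arc from $x$ to $y$ that passes through $z$ traverses the whole segment, and we may replace this segment by its twin.

Suppose next that $z\in X$. Let $U$ be the path component of $x$ in $Y\setminus\{z\}$, and let $U'$ be the rest of $Y\setminus\{z\}$. Every path from $U$ to $U'$ passes through $z$. Since $Y$ is a length space, $d(u,u')=d(u,z)+d(z,u')$ for $u\in U$ and $u'\in U'$. As $z$ does not separate $x$ from $y$ in $X$, we must have $y\in U$.

Now fix an arc $\gamma\colon[0,1]\to Y$ from $x$ to $y$, and let $t\in(0,1)$. Take another arc from $x$ to $y$ that avoids $\gamma(t)$. Consider its last point on $\gamma([0,t])$, and its first later point on $\gamma([t,1])$. These points are $\gamma(t')$ and $\gamma(t'')$ with $t'<t<t''$. The subarc between them forms a simple closed curve with $\gamma([t',t''])$. By Lemmas \ref{curve} and \ref{rigid}(ii), all pairs in $\gamma([t',t''])$ are rigid for $(\cB,\widehat W)$ and determine the same predual $E_t$ of $V$.

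The map $t\mapsto E_t$ is locally constant on $(0,1)$, so it has a constant value $E$. Adding up finitely many increments gives
$$
\delta_{(\gamma(s),\gamma(t))}\boxtimes E\subset\widehat W\qquad(0<s<t<1).
$$
Since $\widehat W$ is norm closed, we may let $s\to0$ and $t\to1$. Thus $\delta_{(x,y)}\boxtimes E\subset\widehat W$. Lemmas \ref{rigid}(i) and \ref{extension}(ii) complete the proof.
\end{proof}

\section{The structure and uniqueness of preduals}\label{s5}

We can now describe an arbitrary predual of $A(X,V)$, and so obtain the converse of Theorem \ref{ccjv}.

\begin{theorem}\label{structure}
Let $(A,\alpha)$ be admissible, let $X$ be a complete pointed metric space, let $V$ be a Banach space, and let $W$ be a predual of $A(X,V)$.
\begin{enumerate}
\item For every block $C$ of $X$ there is a unique predual $E_C$ of $V$ such that $\delta_{(x,y)}\boxtimes e\in W$ for all $x,y\in C$ and $e\in E_C$.
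\item For all $x\ne y$, the space $W_{xy}=\{\varphi\colon\varphi\circ R_{xy}\in W\}$ is a predual of $\cL(L_1(K_{xy}),V)$.
\item $W$ is the closed span of the functionals in \textup{(i)} and of the functionals $\varphi\circ R_{xy}$ in \textup{(ii)}. If $X$ has null cut sets, those in \textup{(i)} suffice.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{inseparable} and Lemma \ref{rigid}. Part (ii) follows from Proposition \ref{flatcut} and (P3).

Suppose that $F$ is annihilated by all the functionals in (iii). Then $F$ is constant on each block, and $R_{xy}F=0$ for all $x\ne y$. By Lemma \ref{cut} and \eqref{split}, $F$ is constant. So these functionals separate points, and (iii) follows from (P1).
\end{proof}

\begin{corollary}\label{bijection}
If $X$ has no cut points, then $E\mapsto X\hbt_\alpha E$ is a bijection from the preduals of $V$ onto the preduals of $A(X,V)$.
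\end{corollary}

\begin{proof}
The map is well defined by Theorem \ref{ccjv} and injective by Lemma \ref{rigid}(i). It is surjective by Theorem \ref{structure}(i) and (P1), since $X$ itself is a block.
\end{proof}

Different blocks may carry different preduals. For $X=\{-1,0,1\}\subset\R$ we have $\Lipo(X,V)=V\oplus_\infty V$, and a predual can be chosen in each summand independently.

\begin{theorem}\label{unique}
Let $(A,\alpha)$ be admissible and let $E$ be a Banach space.
\begin{enumerate}
\item If $X\hbt_\alpha E$ is a strongly unique predual, then so is $E$.
\item If $X$ has null cut sets and $E$ is a strongly unique predual, then so is $X\hbt_\alpha E$.
\item If $L_1(E)$ is a strongly unique predual, then so is $X\hbt_\alpha E$, for every $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{ccjv} and Lemma \ref{rigid}(i), distinct preduals of $E^*$ give distinct preduals of $A(X,E^*)$. This proves (i). Since $L_1(E)=[0,1]\hbt_\pi E$, it also shows that $E$ is strongly unique under the hypothesis of (iii).

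For (ii) and (iii), let $W$ be a predual of $A(X,E^*)$. In Theorem \ref{structure} we have $E_C=E$ for every block $C$. Fix $x\ne y$ and $e\in E$, and write $K=K_{xy}$. If $\lambda(K)=0$, then $R_{xy}=0$. Otherwise we are in case (iii), and $L_1(K,E)$ is isometric to $L_1(E)$, so $W_{xy}=L_1(K,E)$. In both cases the functional $F\mapsto\langle e,(R_{xy}F)(1_K)\rangle$ belongs to $W$.

By \eqref{split}, $\delta_{(y,x)}\boxtimes e$ is the sum of this functional and of the absolutely convergent series $\sum\delta_{(z_t,z_s)}\boxtimes e$. The terms of this series belong to $W$ by Lemma \ref{cut} and Theorem \ref{structure}(i). Thus $X\hbt_\alpha E\subset W$, and equality follows from (P1).
\end{proof}

The argument for part (i) of the next corollary is of a well-known type; compare \cite{G,GS}, and see \cite{CG} for $L_1(E)$ with $E$ reflexive.

\begin{corollary}\label{examples}
For every $X$ and every admissible $(A,\alpha)$, the space $X\hbt_\alpha E$ is a strongly unique predual in each of the following cases.
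\begin{enumerate}
\item The strongly exposed points of $B_E$ span a dense subspace of $E$. This holds if $E$ has the Radon--Nikod\'ym property or is locally uniformly rotund.
\item $E=L_1(\mu)$.
\item $E$ is a finite projective tensor product of Lipschitz-free spaces.
\end{enumerate}
\end{corollary}

\begin{proof}
We check that $L_1(E)$ is strongly unique. We use Grothendieck's theorem \cite{Gr} that every space $L_1(\mu)$ is a strongly unique predual. This settles (ii).

(i) Let $W$ be a predual of $L_1(E)^*=\cL(E,L_\infty)$, and let $e\in B_E$ be strongly exposed by a norm-one functional $e^*$. If $\|T\|\le1$, $Te=0$ and $g\in B_{L_\infty}$, then
$$
\|e^*\otimes g+tT\|\le\sup_{u\in B_E}\bigl(|e^*(u)|+t\,\mathrm{dist}(u,\R e)\bigr)=1+o(t).
$$
A weak* limit $T$ of such operators therefore satisfies $\|g+tTe\|_\infty\le1+o(t)$ for all $g\in B_{L_\infty}$, and so $Te=0$. Thus the metric surjection $T\mapsto Te$ onto $L_\infty$ has weak* closed kernel. By (P3) and Grothendieck's theorem, $L_1\otimes e\subset W$. Hence $L_1(E)\subset W$, and (P1) applies.

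(iii) Suppose that $L_1(E_0)$ is strongly unique. Then so is $L_1(L_1(E_0))$, which is isometric to it. By Theorem \ref{unique}(iii), the space
$$
L_1\bigl(\cF(M)\widehat\otimes_\pi E_0\bigr)=M\hbt_\pi L_1(E_0)
$$
is strongly unique for every metric space $M$. Start with $E_0=\R$ and iterate.
\end{proof}

For $E=\R$ and $\alpha=\pi$, Corollary \ref{examples} is the theorem of \cite{ACV}.

\begin{remark}\label{complex}
For $A=\Lipo$, Theorems \ref{structure} and \ref{unique} hold for complex spaces and complex preduals. The proofs are unchanged, with all auxiliary scalar functions real-valued. If $E$ is the predual of a von Neumann algebra, then so is $L_1(E)$, which is therefore strongly unique by Sakai's theorem \cite{S}. Consequently, $\Lipo(X,V)$ has only one predual for every $X$ and every von Neumann algebra $V$, including $V=\mathbb{C}$.
\end{remark}

\section{Sharpness of the hypotheses}\label{s6}

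We now show that the restrictions on $X$ and on $p$ in Section \ref{s5} cannot be dropped. By \eqref{norm}, $A([0,1],V)=\Lipo([0,1],V)=\cL(L_1,V)$ isometrically. So the first two examples apply to every admissible ideal.

\subsection{Strong uniqueness does not pass to Bochner spaces}

\begin{theorem}\label{counter}
There is a strongly unique predual $E$ such that $L_1(E)$ is not a strongly unique predual.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of all weak* null sequences $s=(\mu_{s,n})_n$ in the unit ball of $M[0,1]=C[0,1]^*$. Let $H$ be the Hilbert sum of Euclidean planes $H_s$, $s\in\Sigma$. In each $H_s$ choose unit vectors $u_s$ and $u_{s,n}$ with $u_{s,n}\to u_s$ and $|\langle u_{s,n},u_s\rangle|<1$. Let $E$ be $C[0,1]\oplus H$ with the equivalent norm
$$
\|(z,h)\|=\max\Bigl\{\|z\|_\infty,\ \|h\|,\ \sup_{s,n}\bigl(|\mu_{s,n}(z)|+|\langle h,u_{s,n}\rangle|\bigr)\Bigr\}.
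$$

\emph{Step 1: $E$ is strongly unique.} Let $W$ be a predual of $E^*=M[0,1]\oplus H$. Fix $s\in\Sigma$, and let $(\mu,k)$ be a $\sigma(E^*,W)$-cluster point of the sequence $(\mu_{s,n},0)$. The functionals $(\pm\mu_{s,n},u_{s,n})$ lie in $B_{E^*}$, and $u_{s,n}\to u_s$ in norm. Hence $(\pm\mu,u_s\pm k)\in B_{E^*}$. Since $\|(0,h)\|=\|h\|$, we get $\|u_s\pm k\|\le1$, and so $k=0$.

For fixed $z\in C[0,1]$ we claim that $\|(z,\tau u_s)\|=\tau+o(1)$ as $\tau\to\infty$. The terms of the supremum with $s'\neq s$ are at most $\|z\|_\infty$. Given $\varepsilon>0$, all but finitely many of the terms with index $s$ are at most $\tau+\varepsilon$. The remaining ones are at most $\tau$ for large $\tau$. This proves the claim. It follows that $\mu(z)+\tau\le\tau+o(1)$ for every $z$, so $\mu=0$.

Therefore $(\mu_{s,n},0)\to0$ in $\sigma(E^*,W)$ for every $s\in\Sigma$. So the restriction of any $w\in W$ to $M[0,1]$ is sequentially continuous for $\sigma(M[0,1],C[0,1])$. This topology is metrizable on the unit ball, so by (P2) the restriction is given by an element of $C[0,1]$. As $H$ is reflexive, $W\subset E$. By (P1), $W=E$.

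\emph{Step 2: an isometry of $L_1(E)^*$.} The elements of $L_1(E)^*$ are the pairs $(\nu,k)$, where $k\in L_1(H)^*$ and $\nu$ is a measure on $[0,1]^2$ such that the first marginal of $|\nu|$ is at most a multiple of $\lambda$. Let $\Lambda$ be the diagonal of the square, and put
$$
\Phi(\nu,k)=\bigl((1-2\cdot1_\Lambda)\nu,\ k\bigr).
$$
Then $\Phi^2$ is the identity. To see that $\Phi$ is an isometry it suffices to show that $\|\Phi\|\le1$.

We may test against pairs $(z,h)$ where $z\in C([0,1]^2)$ and $h\in L_1(H)$ takes its values in the sum of finitely many planes $H_s$, $s\in\Sigma_0$. Such pairs are dense in $L_1(E)$. For $g\in C([0,1]^2)$ define $T_sg\in L_1(c_0)$ by $(T_sg)(t)=(\mu_{s,n}(g(t,\cdot)))_n$. If $\psi\in C([0,1]^2)$ and $|\psi|\le1$, the definition of the norm gives
\begin{equation}\label{mult}
\|(\psi z,h)\|_{L_1(E)}\le\|(z,h)\|_{L_1(E)}+\sum_{s\in\Sigma_0}\|T_s((1-\psi)z)\|_{L_1(c_0)}.
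\end{equation}

Put $\varphi_j(t,\xi)=1-2(1-j|t-\xi|)^+$, so that $\varphi_j\to1-2\cdot1_\Lambda$ pointwise. The measures $\mu_{s,n}$ with $s\in\Sigma_0$ have only countably many atoms altogether. For all other $t$, each coordinate of $T_s((1-\varphi_j)z)(t)$ tends to $0$ as $j\to\infty$. Since $L_1(c_0)^*=L_\infty(\ell_1)$, dominated convergence shows that $T_s((1-\varphi_j)z)\to0$ weakly in $L_1(c_0)$.

By Mazur's theorem there are $\psi_j\in\mathrm{conv}\{\varphi_l\colon l\ge j\}$ for which the sum in \eqref{mult} tends to $0$. We still have $|\psi_j|\le1$ and $\psi_j\to1-2\cdot1_\Lambda$ pointwise. Thus
$$
|\langle\Phi(\nu,k),(z,h)\rangle|=\lim_j|\langle(\nu,k),(\psi_jz,h)\rangle|\le\|(\nu,k)\|\,\|(z,h)\|_{L_1(E)}.
$$

\emph{Step 3: $\Phi$ is not weak* continuous.} For $0<c\le1$ let $\nu_c$ be the image of $\lambda$ under $t\mapsto(t,ct)$. As $c\uparrow1$, the bounded family $(\nu_c,0)$ converges weak* to $(\nu_1,0)\ne0$. But $\Phi$ fixes $(\nu_c,0)$ for $c<1$, while $\Phi(\nu_1,0)=-(\nu_1,0)$. So $L_1(E)$ is not strongly unique.
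\end{proof}

\begin{corollary}\label{exact1}
If $X$ does not have null cut sets, then $X\hbt_\pi E$ is a strongly unique predual if and only if $L_1(E)$ is one. Consequently, the following are equivalent:
\begin{enumerate}
\item $X$ has null cut sets.
\item $X\hbt_\pi E$ is a strongly unique predual whenever $E$ is one.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $K=K_{xy}$ has positive measure. Lemma \ref{remainder}(ii) and \eqref{section} give
$$
\Lip(F-SRF+ST)\le\max\{\Lip(F),\|T\|\}.
$$
Hence $F\mapsto(F-SRF,RF)$ is an isometry of $\Lipo(X,E^*)$ onto
$$
\ker R\oplus_\infty\cL(L_1(K),E^*).
$$
The first summand is a dual space by Proposition \ref{flatcut}, and the second is isometric to $L_1(E)^*$. So distinct preduals of $L_1(E)^*$ give distinct preduals of $\Lipo(X,E^*)$. The rest follows from Theorems \ref{unique} and \ref{counter}.
\end{proof}

\subsection{A dual space of maps with a nondual range}

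The space $L_1$ is not a dual space, since its unit ball has no extreme points. The next result may be contrasted with a theorem of J. Hennefeld \cite{H}: if $V$ has an unconditional basis and is not isomorphic to a dual space, then neither is $\cL(V,V)$.

\begin{theorem}\label{L1}
The space $\Lipo([0,1],L_1)=\cL(L_1,L_1)$ is isometric to a dual space.
\end{theorem}

\begin{proof}
Let $\T=\R/\mathbb{Z}$, and let $m$ be Haar measure on $\Omega=\T^2$. Then $L_1$ is isometric to $L_1(m)$. For a finite Borel measure $\nu$ on $\Omega\times\Omega$, denote the marginals of $|\nu|$ by $|\nu|_1$ and $|\nu|_2$. Consider the bands
$$
\cM=\{\nu\colon|\nu|_1\ll m\},\qquad\cM_0=\{\nu\in\cM\colon|\nu|_2\ll m\}.
$$
The formula $T1_B=\nu(B\times\cdot)$ identifies the dual space $\cL(L_1(m),M(\Omega))$ with the set of $\nu\in\cM$ for which $|\nu|_1$ has bounded density. The norm of $T$ is the essential supremum of that density. The operator $T$ takes its values in $L_1(m)$ exactly when $\nu\in\cM_0$. So it suffices to find a linear bijection $\cM\to\cM_0$ that preserves $|\nu|_1$.

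Disintegrate a nonzero positive $\nu\in\cM$ over its first marginal into probability measures $\nu_t$. Call $\nu$ \emph{elementary} if it is carried by the graph of a Borel map, or if almost every $\nu_t$ is atomless. Every nonzero positive $\nu\in\cM$ dominates an elementary measure. Indeed, the Borel set $\{(t,\xi)\colon\nu_t(\{\xi\})>0\}$ has countable sections, so by the Lusin--Novikov theorem it is a countable union of Borel graphs. Either all these graphs are $\nu$-null, or we restrict $\nu$ to one of them.

Choose a maximal family $(\nu^a)$ of mutually singular elementary measures. Then $\cM$ is the $\ell_1$-sum of the bands $L_1(\nu^a)$. There are only continuum many finite Borel measures, so we may take the indices $a$ in $\T$.

Write $t=(t_1,t_2)\in\Omega$. If $\nu^a$ is carried by a graph, put
$$
\vartheta_a(t,\xi)=\bigl(t,(t_1+a,\ t_2)\bigr).
$$
Otherwise, fix a Borel isomorphism $\iota\colon\Omega\to[0,1]$ and put
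$$
\vartheta_a(t,\xi)=\bigl(t,(t_1+a,\ D_t(\xi))\bigr),\qquad D_t(\xi)=\nu^a_t\{\xi'\colon\iota(\xi')\le\iota(\xi)\}.
$$
Here $D_t$ is uniformly distributed under $\nu_t^a$, and the quantile function inverts it almost everywhere. In both cases $\vartheta_a$ is injective on a Borel set of full $\nu^a$-measure and preserves the first coordinate. The image of $\nu^a$ belongs to $\cM_0$ and is carried by $\{(t,\xi)\colon\xi_1-t_1=a\}$.

These sets are disjoint for distinct $a$. So pushing forward by $\vartheta_a$ on each $L_1(\nu^a)$ defines a lattice isometry $\Theta$ of $\cM$ onto a band contained in $\cM_0$, with $|\Theta\nu|_1=|\nu|_1$.

We finish with the Schr\"oder--Bernstein argument. Let $\cC$ be the band complementary to $\cM_0$ in $\cM$. The bands $\Theta^n\cC$, $n\ge0$, are mutually singular. Let $\cD$ be their closed sum, and let $\cD'$ be the band complementary to $\cD$ in $\cM$. Since $\cD=\cC\oplus\Theta\cD$, we have
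$$
\cM=\cD\oplus\cD',\qquad\cM_0=\Theta\cD\oplus\cD'.
$$
The map equal to $\Theta$ on $\cD$ and to the identity on $\cD'$ is the required bijection.
\end{proof}

Recall that an \emph{$\R$-tree} is a metric space in which any two points are joined by a unique arc, and this arc is isometric to an interval.

\begin{corollary}\label{exact2}
The following are equivalent:
\begin{enumerate}
\item $X$ is not an $\R$-tree.
\item For every admissible $(A,\alpha)$ and every Banach space $V$, the space $A(X,V)$ is a dual space if and only if $V$ is one.
\item $\Lipo(X,L_1)$ is not a dual space.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $X$ has no inseparable pair. By Lemma \ref{cut}, each $\Cut(x,y)$ is isometric to an interval. Every arc from $x$ to $y$ contains $\Cut(x,y)$, and hence equals it. So $X$ is an $\R$-tree. Thus (i) implies that $X$ has a block, and (ii) follows from Theorems \ref{structure} and \ref{ccjv}. Clearly (ii) implies (iii).

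Now let $X$ be an $\R$-tree; we show that (iii) fails. Well-order its points as $(x_\xi)$, and let $\xi(u)$ be the least $\xi$ with $u\in[0,x_\xi]$. This index is nondecreasing along each segment issuing from $0$. So its level sets $I_\xi$ are intervals. Each such segment meets only countably many of them, because well-ordered subsets of $\R$ are countable. Hence every segment of $X$ is the countable disjoint union of its intersections with the $I_\xi$.

The increment of a Lipschitz map along a segment is the sum of its increments on these pieces. Conversely, the same sums build a $1$-Lipschitz map on $X$ from arbitrary $1$-Lipschitz maps on the $I_\xi$. So $\Lipo(X,L_1)$ is an $\ell_\infty$-sum of copies of $\cL(L_1,L_1)$, one for each nondegenerate $I_\xi$. It is a dual space by Theorem \ref{L1}.
\end{proof}

\subsection{Lipschitz $1$-summing maps}

The ideal $\Pi_1^L$ is the only member of the three families that we have excluded. Theorem \ref{structure} and Corollary \ref{bijection} fail for it.

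\begin{example}
Let $X=\{0,1,2\}$, with all distances equal to $1$. It has no cut points. For $F\colon X\to V$ we claim that
$$
\pi_1^L(F)=\frac12\sum_{i<j}\|F(i)-F(j)\|.
$$
The inequality $\ge$ holds because $\sum_{i<j}|g(i)-g(j)|\le2$ for every real $1$-Lipschitz $g$. For the converse, the triangle inequality lets us write $\|F(i)-F(j)\|=a_i+a_j$ for $i\neq j$, with $a_k\ge0$. Then $\|\Delta F\|=\sum_ka_k|\Delta1_{\{k\}}|$, so $\pi_1^L(F)\le\sum_ka_k$, as claimed.

Take $V=\ell_1(\mathbb{N}\cup\{\infty\})=c^*$, so that $e_n\to e_\infty$ weak*. For $F=\sum_ng_ne_n$ the formula gives $\pi_1^L(F)=\sum_n\pi_1^L(g_n)$. Let $\Psi$ be the map that exchanges the values $g_\infty(0)$ and $g_\infty(1)$ and leaves everything else unchanged. It is a surjective isometry of $\Pi_1^L(X,V)$.

Transport the canonical predual by $\Psi$. In the new weak* topology, the maps $1_{\{0\}}e_n$ converge to $1_{\{1\}}e_\infty$. Each term takes the same value at the points $1$ and $2$, but the limit does not. So the new predual contains $\delta_{(1,2)}\boxtimes E$ for no predual $E$ of $V$.
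\end{example}

\begin{remark}
We leave three questions open. Is there a separable space with the properties in Theorem \ref{counter}? Does Corollary \ref{exact1} hold for the other admissible norms? Does Theorem \ref{unique} remain true for $\Pi_1^L$?
\end{remark}

\end{document}
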